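\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Dv}{\overline{\mathrm{div}}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\square$\vspace{1.5ex}}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title{A sharp interior gradient estimate for Killing graphs under a lower Ricci bound and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an interior gradient estimate for Killing graphs of prescribed mean curvature that has the optimal exponential form of Bombieri, De Giorgi and Miranda. The only curvature assumption on the ambient space is a lower Ricci bound, and the constant is dimensional. We also show that a modulus of continuity $\omega$ for the mean curvature yields a gradient estimate exactly when $\int_0dt/\sqrt{t\omega(t)}=\infty$. As applications, we prove a conjecture of Colombo, Gama, Mari and Rigoli on minimal graphs of linear growth, and we solve the Dirichlet problem for continuous boundary data under the optimal condition on $\omega$.
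\end{abstract}

\section{Introduction}

Much of the theory of the mean curvature equation rests on a bound for the slope of a graph in terms of its height. The model result is due to Bombieri, De Giorgi and Miranda \cite{BDM}: a solution of the minimal surface equation that has one sign in a Euclidean ball $B_r(o)$ satisfies
\be\label{bdm}
|Du(o)|\le C\exp\big(C|u(o)|/r\big),\qquad C=C(n).
\ee
Finn \cite{F} showed that the exponential growth cannot be improved.

Dajczer, de Lira and Ripoll \cite{DLR} obtained an interior estimate for Killing graphs by the method of Korevaar and Simon \cite{K}. They assume that the Killing field has integrable orthogonal distribution, that $r$ is less than the injectivity radius and that the mean curvature is $C^1$. Their constant involves the Hessian of the distance function and two derivatives of the length of the field. Related estimates were given in \cite{S}, \cite{RSS}, \cite{CGMR} and \cite{LX} for products, in \cite{DL2} and \cite{CHHL} for warped products, and in \cite{CR} for constant mean curvature in Killing submersions. The maximum principle arguments in these papers need more control of the Hessian of the distance than a Ricci bound provides.

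Under a lower Ricci bound, the closest results concern minimal graphs in products. Ding \cite{D1} proved a local estimate whose constants also depend on a lower bound for the volume of the ball. Without a volume assumption, gradient bounds were known for entire solutions that are positive \cite{CMMR} or, if $\Ric\ge0$, have sufficiently small linear growth on one side \cite{D2}.

In this paper we prove (\ref{bdm}) for Killing graphs of prescribed mean curvature under a lower Ricci bound alone. The estimate does not involve sectional curvature, volume, injectivity radius or derivatives of the Killing field, and the orthogonal distribution need not be integrable. We also determine which moduli of continuity for the mean curvature allow a gradient estimate. To our knowledge, this last result is new even in Euclidean space.
\vspace{1ex}

The setting is the following. Let $N^{n+1}=\R\times M^n$, $n\ge2$, carry a Riemannian metric for which $Y=\partial/\partial s$ is a Killing field, where $s$ is the coordinate of $\R$. Denote its flow by $\Psi_t$. We give $M^n$ the metric that makes $\pi\colon N^{n+1}\to M^n$ a Riemannian submersion, and identify functions on $M^n$ with $Y$-invariant functions on $N^{n+1}$. The gradient in $M^n$ is written $D$, and operators in $N^{n+1}$ carry a bar.

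The \emph{Killing graph} of a function $u$ on a domain of $M^n$ is $\mbox{Gr}(u)=\{s=u\}$. It has mean curvature $H(x)$ when
\be\label{pde}
\mathcal{Q}[u]=-\Dv\,\nu=nH,\qquad\mbox{where}\quad \nu=\frac{\bn(s-u)}{w},\quad w=|\bn(s-u)|.
\ee
If $Y$ is orthogonal to $\{s=0\}$ and $\gamma=1/|Y|^2$, then $|\bn s|=\sqrt\gamma$ and $w=\sqrt{\gamma+|Du|^2}$, and (\ref{pde}) is the equation studied in \cite{DHL} and \cite{DLR}.

Throughout, $B_r(o)\subset M^n$ is a metric ball with compact closure, and
$$
a=\sup_{B_r(o)}|Y|,\qquad b=\sup_{B_r(o)}|\bn s|.
$$
Thus $ab\ge1$ and $|Du|\le w+b$. In a Riemannian product $a=b=1$.

\begin{theorem}\label{main}
Let $u\in C^2(B_r(o))$ be a solution of (\ref{pde}) that does not change sign. Assume that $\Ric_N\ge-n\kappa^2$ over $B_r(o)$, with $\kappa\ge0$, and that $H$ is locally Lipschitz with $|DH|\le K$. Then
$$
a\,w(o)\le\exp\Big(Cab+C\Big(\frac1r+\kappa+\sqrt K\Big)a|u(o)|\Big),
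$$
where $C$ depends only on $n$.
\end{theorem}

This is a special case of the next result. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $H$ has modulus $\omega$ if $|H(x)-H(y)|\le\omega(d(x,y))$. The normalization used below can always be reached by decreasing $r$ and then multiplying $\omega$ by a constant not less than $1$.

\begin{theorem}\label{mod}
Let $\omega$ be a modulus with $r\omega(r)=1$.
\begin{itemize}
\item[(i)] Let $u\in C^2(B_r(o))$ be a solution of (\ref{pde}) that does not change sign. Assume that $\Ric_N\ge-n/r^2$ over $B_r(o)$ and that $H$ has modulus $\omega$. Define $\delta\in(0,r]$ by $\delta\omega(\delta)=(a\,w(o))^{-2}$. Then
\be\label{est}
\int_\delta^r\frac{dt}{\sqrt{t\omega(t)}}\le Ca\big(|u(o)|+br\big),\qquad C=C(n).
\ee
\item[(ii)] In Euclidean space, every $\delta\in(0,r]$ arises from a solution as in (i) with
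$$
|u(o)|\le3r+3\int_\delta^r\frac{dt}{\sqrt{t\omega(t)}}.
$$
\end{itemize}
\end{theorem}

Hence, for each $\omega$, the dependence on the height in (\ref{est}) is optimal up to the value of $C$. In particular, $w(o)$ can be bounded in terms of $u(o)$ if and only if
\be\label{osg}
\int_0^1\frac{dt}{\sqrt{t\omega(t)}}=\infty.
\ee
If $\omega(t)=t|\log t|^\sigma$ near $0$, this means $\sigma\le2$. Condition (\ref{osg}) is the one that V\'azquez \cite{V} found for the strong maximum principle for $\Delta f\le\omega(f)$. A graph with H\"older continuous mean curvature and infinite slope already appears in \cite{DTW}.
\vspace{1ex}

Our first application concerns minimal graphs in Riemannian products. There the estimate takes a form that is also of the right order for small heights.

\begin{theorem}\label{min}
There is $C=C(n)$ such that the following holds for minimal graphs in the Riemannian product $\R\times M^n$.
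\begin{itemize}
\item[(i)] If $u>0$ and $\Ric_M\ge-n\kappa^2$ on $B_r(o)$, then
$$
|Du(o)|\le e^{C(1/r+\kappa)u(o)}-1.
$$
\item[(ii)] Let $M^n$ be complete with $\Ric_M\ge0$, and let $u$ be an entire solution with
$$
\beta=\liminf_{r\to\infty}\frac1r\sup_{B_r(o)}\max\{-u,0\}<\infty.
$$
Then $|Du|\le e^{C\beta}-1$ on $M^n$. If $u$ is not constant, every tangent cone at infinity of $M^n$ splits off a line.
\end{itemize}
\end{theorem}

Part (ii) proves Conjecture 3 of Colombo, Gama, Mari and Rigoli \cite{CGMR}, who had shown that the splitting follows from a bound on $|Du|$. The conjecture was known if $M^n$ is parabolic or satisfies a lower bound on an intermediate Ricci curvature \cite{CGMR}, if $M^n$ has Euclidean volume growth \cite{D1}, and if the growth rate of $u$ is below a dimensional constant \cite{D2}. The case $\beta=0$ contains the Liouville theorem of \cite{D2}.
\vspace{1ex}

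The second application is to the Dirichlet problem. For a domain $\Omega\subset M^n$ with boundary $\Gamma$, let $H_{cyl}$ be the inward mean curvature of the cylinder $\pi^{-1}(\Gamma)$.

\begin{theorem}\label{dir}
Let $\Omega\subset M^n$ be a relatively compact $C^{2,\alpha}$ domain with $H_0=\inf_\Gamma H_{cyl}>0$, and assume $\Ric_N\ge-nH_0^2$. Let $H\in C^\alpha(\Omega)$ satisfy $|H|\le H_0$ and have a modulus $\omega$ for which (\ref{osg}) holds. Then for each $\varphi\in C^0(\Gamma)$, equation (\ref{pde}) has a unique solution $u\in C^{2,\alpha}(\Omega)\cap C^0(\bar\Omega)$ with $u|_\Gamma=\varphi$.

If $\omega$ violates (\ref{osg}), there are a Euclidean ball $\Omega$, a function $H$ of modulus $\omega$ with $|H|\le H_0$, and $\varphi\in C^0(\Gamma)$ for which no solution in $C^2(\Omega)\cap C^0(\bar\Omega)$ exists.
\end{theorem}

Theorem 2 of \cite{DLR} asserts existence, in the integrable case, for every H\"older continuous $H$. The choice $\omega(t)=t^\alpha$ shows that this requires an additional hypothesis such as (\ref{osg}).
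\vspace{1ex}

As in the integral proofs of (\ref{bdm}) in \cite{BDM} and \cite{T}, we combine a mean value inequality on the graph with an integral bound for a function of $w$. The tool that was missing under a Ricci bound alone is a Sobolev type inequality on the graph. We obtain it by applying Reilly's formula \cite{R} to a single layer potential on both sides of the graph, so that the second fundamental form cancels. The idea of using Reilly's formula to carry an ambient Ricci bound over to an embedded minimal hypersurface is due to Choi and Wang \cite{CW}, who estimated the first eigenvalue in this way.

\section{A Nash inequality on the graph}

We write $\Sigma=\mbox{Gr}(u)$ and use $\nabla$, $\dv$ and $\Delta$ for the operators of $\Sigma$. Balls of $N^{n+1}$ are denoted by $\B_\rho(q)$, and $p$ is the point of $\Sigma$ over $o$. We abbreviate $\B_\rho=\B_\rho(p)$. In this section we assume that
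\be\label{norm}
u\in C^2(B_1(o)),\qquad |H|\le\Lambda,\qquad \Ric_N\ge-n\ \mbox{ over }B_1(o),
\ee
and $C$ denotes constants that depend only on $n$ and $\Lambda$.

For $q\in\pi^{-1}(o)$, the ball $\B_1(q)$ lies over $B_1(o)$, and it has compact closure because $b<\infty$. These balls are all isometric; let $V$ be their volume. The Bishop-Gromov theorem gives $\mathrm{Vol}(\B_{1/4})\ge V/C$. We also use the local Sobolev inequality under a lower Ricci bound (see Theorem 3.1 of \cite{SC}):
\be\label{sob}
\|\xi\|_{L^{2(n+1)/(n-1)}(N)}\le CV^{-1/(n+1)}\|\xi\|_{H^1(N)},\qquad \xi\in H^1_0(\B_{1/2}).
\ee
Here and below, $H^1$ norms include the $L^2$ norm.

Let $N^\pm=\{\pm(s-u)>0\}$ be the two sides of $\Sigma$ in $\pi^{-1}(B_1(o))$. The unit field $\nu$ is defined on both, and along $\Sigma$ it is the normal pointing into $N^+$. If $f\ge0$ is Lipschitz on $N^\pm\cup\Sigma$ with compact support, then
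\be\label{trace}
\int_\Sigma f=\mp\int_{N^\pm}\Dv(f\nu)\le\int_{N^\pm}\big(|\bn f|+n\Lambda f\big).
\ee
Taking a cutoff function for $f$ gives the area bound
\be\label{area}
|\Sigma\cap\B_{1/2}(q)|\le CV\qquad\mbox{for all }q\in\pi^{-1}(o).
\ee

\begin{proposition}\label{nash}
Assume (\ref{norm}). Every Lipschitz function $\phi$ with compact support in $\Sigma\cap\B_{1/4}$ satisfies
$$
\|\phi\|_{L^2(\Sigma)}^{1+2/n}\le CV^{-1/n}\|\phi\|_{H^1(\Sigma)}\|\phi\|_{L^1(\Sigma)}^{2/n}.
$$
In particular,
\be\label{fk}
\int_\Sigma\phi^2\le C\Big(\frac{|\{\phi\ne0\}|}{V}\Big)^{2/n}\int_\Sigma\big(|\nabla\phi|^2+\phi^2\big).
\ee
\end{proposition}

\noindent\emph{Proof:} Approximating $u$ in $C^2(\bar B_{3/4}(o))$ and $\phi$ in $H^1$, we may assume that both are smooth. Set $m=2n/(n-1)$, so that $2(m-1)=2(n+1)/(n-1)$. For $\xi\in C_c^\infty(\B_{1/2})$, inequality (\ref{trace}) with $f=|\xi|^m$ and (\ref{sob}) give
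$$
\int_\Sigma|\xi|^m\le C\|\xi\|_{H^1(N)}\|\xi\|_{L^{2(m-1)}(N)}^{m-1}\le CV^{-1/(n-1)}\|\xi\|^m_{H^1(N)}.
$$
Thus $\|\xi\|_{L^m(\Sigma)}\le CV^{-1/(2n)}\|\xi\|_{H^1(N)}$. Hence there is a unique $F\in H^1_0(\B_{1/2})$ with
$$
\int_N\big(\<\bn F,\bn\xi\>+F\xi\big)=\int_\Sigma\phi\,\xi\qquad\mbox{for all }\xi\in H_0^1(\B_{1/2}),
$$
and its energy $I=\|F\|^2_{H^1(N)}$ satisfies
\be\label{energy}
I\le CV^{-1/n}\|\phi\|^2_{L^{2n/(n+1)}(\Sigma)}\le CV^{-1/n}\|\phi\|_{L^1(\Sigma)}^{2/n}\|\phi\|_{L^2(\Sigma)}^{2-2/n}.
\ee

Inside $\B_{1/2}$, the restrictions $F^\pm$ of $F$ to $N^\pm$ solve $\bar\Delta F^\pm=F^\pm$ and are smooth up to $\Sigma$. This is the usual regularity for transmission problems: after flattening $\Sigma$, difference quotients control the tangential derivatives and the equation controls the others. The functions $F^\pm$ have a common restriction $f$ to $\Sigma$, and their normal derivatives $z^\pm=\nu(F^\pm)$ satisfy
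\be\label{jump}
z^--z^+=\phi.
\ee

On each side consider the field $Z=\bn_{\bn F}\bn F-(\bar\Delta F)\bn F$. By Bochner's formula,
\be\label{boch}
\Dv Z=|\bn^2F|^2+\Ric_N(\bn F,\bn F)-F^2.
\ee
Along $\Sigma$ we have
$$
\bn^2F^\pm(\nabla f,\nu)=\<\nabla f,\nabla z^\pm\>-\<\bn_{\nabla f}\nu,\nabla f\>,\qquad
\bar\Delta F^\pm=\Delta f-nHz^\pm+\bn^2F^\pm(\nu,\nu).
$$
Since $\bn F^\pm=\nabla f+z^\pm\nu$, it follows that
$$
\<Z^\pm,\nu\>=\<\nabla f,\nabla z^\pm\>-z^\pm\Delta f+nH(z^\pm)^2-\<\bn_{\nabla f}\nu,\nabla f\>.
$$
The last term is the same on both sides. Therefore, by (\ref{jump}),
\be\label{cancel}
\<Z^--Z^+,\nu\>=\<\nabla f,\nabla\phi\>-\phi\Delta f+nH\phi\,(z^++z^-).
\ee

Choose $\eta\in C_c^\infty(\B_{1/2})$ with $0\le\eta\le1$, $|\bn\eta|\le5$ and $\eta=1$ on $\B_{1/4}$. Set
$$
Q=\int_{N^+\cup N^-}\eta^2|\bn^2F|^2,\qquad S=\int_\Sigma\eta^2\big(|\bn F^+|^2+|\bn F^-|^2\big).
$$
Using (\ref{boch}) and Young's inequality, and then the divergence theorem and (\ref{cancel}), we obtain
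\begin{align*}
\frac12Q-CI&\le\int_{N^+\cup N^-}\Dv(\eta^2Z)\\
&=\int_\Sigma\big(2\<\nabla f,\nabla\phi\>+nH\phi\,(z^++z^-)\big)\le CS^{1/2}\|\phi\|_{H^1(\Sigma)}.
\end{align*}
On the other hand, (\ref{trace}) applied to $\eta^2|\bn F^\pm|^2$ gives $S\le C(I+\sqrt{IQ})$. Hence
$$
S^2\le CI^2+CIS^{1/2}\|\phi\|_{H^1(\Sigma)},
$$
so either $S\le CI$ or $S^{3/2}\le CI\|\phi\|_{H^1(\Sigma)}$. By (\ref{jump}) we have $\|\phi\|^2_{L^2(\Sigma)}\le2S$. In both cases, therefore,
$$
\|\phi\|_{L^2(\Sigma)}^3\le CI\|\phi\|_{H^1(\Sigma)}.
$$
Together with (\ref{energy}) this proves the first inequality. Then (\ref{fk}) follows from the Cauchy-Schwarz inequality.\qed

De Giorgi's iteration now gives a mean value inequality.

\begin{lemma}\label{mean}
Assume (\ref{norm}), and let $t_*\ge0$. Let $f\ge0$ be continuous on $\Sigma$ and $C^1$ on $\{f>t_*\}$. Suppose that
\be\label{dg}
\int_{\{f>t\}}\eta^2|\nabla f|^2\le C\int_{\{f>t\}}\big(\eta^2+|\nabla\eta|^2\big)f^2
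\ee
for all $t>t_*$ and all Lipschitz $\eta\ge0$ with compact support in $\Sigma$. Then
$$
f(p)^2\le Ct_*^2+\frac CV\int_{\Sigma\cap\B_{1/4}}f^2.
$$
\end{lemma}

\noindent\emph{Proof:} Fix $t>t_*$. For $i\ge0$ set
$$
t_i=(2-2^{-i})t,\qquad\Sigma_i=\Sigma\cap\B_{(1+2^{-i})/8},\qquad y_i=\frac1{Vt^2}\int_{\Sigma_i}\big((f-t_i)^+\big)^2.
$$
Let $0\le\eta_i\le1$ have compact support in $\Sigma_i$, equal $1$ on $\Sigma_{i+1}$ and satisfy $|\nabla\eta_i|\le C2^i$. Put $\phi=\eta_i(f-t_{i+1})^+$. Where $f>t_{i+1}$ we have $f-t_i\ge2^{-i-1}t$ and $f\le2^{i+2}(f-t_i)$. With (\ref{dg}) this gives
$$
|\{\phi\ne0\}|\le4^{i+1}Vy_i,\qquad\|\phi\|^2_{H^1(\Sigma)}\le C16^iVt^2y_i.
$$
By (\ref{fk}), $y_{i+1}\le C64^iy_i^{1+2/n}$. Thus there is $c=c(n,\Lambda)>0$ such that $y_0\le c$ implies $y_i\to0$, and then $f(p)\le2t$. The condition $y_0\le c$ holds as soon as $cVt^2\ge\int_{\Sigma_0}f^2$.\qed

\section{The gradient estimate}

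\noindent\emph{Proof of Theorem \ref{mod}(i):} Changing the signs of $s$, $u$ and $H$ if necessary, we assume $u\le0$. Multiply the metric by $r^{-2}$, multiply $s$ and $u$ by $a/r$, and replace $\omega(t)$ by $r\omega(rt)$. Both sides of (\ref{est}) are then divided by $r$. So we may assume that
$$
r=1,\qquad a=1,\qquad\omega(1)=1.
$$
From now on $C$ depends only on $n$.

Fix $\chi\in C_c^\infty(\B_{1/2})$ with $0\le\chi\le1$, $|\bn\chi|\le5$ and $\chi=1$ on $\B_{1/4}$. By (\ref{pde}),
$$
\Big|\int_NnH\chi\Big|=\Big|\int_N\<\nu,\bn\chi\>\Big|\le5V\le C\int_N\chi.
$$
Since $|H-H(o)|\le1$ on $B_1(o)$, it follows that $|H|\le C$. Thus (\ref{norm}) holds with $\Lambda=\Lambda(n)$.

On $\Sigma$ set
$$
\Theta=\<Y,\nu\>=1/w\in(0,1],\qquad X=Y-\Theta\nu.
$$
The field $X$ is tangent to $\Sigma$. Since $Y$ is Killing and $\pi_*Y=0$, we have
\be\label{X}
|X|\le1,\qquad|\pi_*X|\le\Theta,\qquad\dv X=nH\Theta.
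\ee

Given $k\in(0,1]$, define $\epsilon\in(0,1]$ by $\epsilon\omega(\epsilon)=k^2$ and put $P(k)=\omega(\epsilon)$. The function $P$ is continuous and nondecreasing. By concavity, $P(k)/k=\sqrt{\omega(\epsilon)/\epsilon}$ is nonincreasing and at least $1$. We shall estimate the $C^1$ function
$$
v=\int_\Theta^1\frac{dk}{P(k)},
$$
which equals $\log w$ when $\omega(t)=t$. In general $0\le v\le\log w$, so $v\Theta\le1$. The function $k(t)=\sqrt{t\omega(t)}$ satisfies $2kk'\ge\omega$ almost everywhere, and hence
$$
v(p)=\int_\delta^1\frac{k'(t)}{\omega(t)}\,dt\ge\frac12\int_\delta^1\frac{dt}{\sqrt{t\omega(t)}}.
$$
It therefore suffices to prove that
\be\label{goal}
v(p)\le CT,\qquad\mbox{where }\ T=|u(o)|+b\ge1.
\ee
We do this in three steps. Integrals are over $\Sigma$ unless indicated otherwise.
\vspace{1ex}

\noindent\emph{Step 1. The Jacobi equation.} For a smooth graph with second fundamental form $A$, the normal component of the Killing field satisfies the standard identity
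\be\label{jac}
\Delta\Theta+\big(|A|^2+\Ric_N(\nu,\nu)\big)\Theta=-nX(H).
\ee
By (\ref{X}), its weak form is
$$
\int\<\nabla\Theta+nHX,\nabla\xi\>=\int\big(|A|^2+\Ric_N(\nu,\nu)-n^2H^2\big)\Theta\xi
$$
for Lipschitz $\xi$ with compact support. This involves only two derivatives of $u$, so by approximation it holds for $u\in C^2$. For $\xi\ge0$ the right side is at least $-C\int\Theta\xi$.

Fix $k\in(0,1]$, let $L=\omega(\epsilon)/\epsilon=P(k)^2/k^2\ge1$, and define
$$
G(x)=\inf_{y\in B_1(o)}\{H(y)+L\,d(x,y)\}.
$$
Then $G$ is $L$-Lipschitz. Since $\omega(t)\le P(k)+Lt$ for all $t\ge0$, we have $0\le H-G\le P(k)\le1$. By (\ref{X}), $|X(G)|\le L\Theta$ almost everywhere, and so for $\xi\ge0$
$$
\Big|\int GX(\xi)\Big|=\Big|\int\big(X(G)+nHG\Theta\big)\xi\Big|\le CL\int\Theta\xi.
$$
Writing $H=(H-G)+G$, we conclude that
\be\label{weak}
-\int\<\nabla\Theta,\nabla\xi\>\le nP(k)\int|X(\xi)|+C\frac{P(k)^2}{k^2}\int\Theta\xi
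\ee
for every $k\in(0,1]$ and every Lipschitz $\xi\ge0$ with compact support.
\vspace{1ex}

\noindent\emph{Step 2. An energy inequality.} We claim that for all $\ell\ge0$ and all Lipschitz $\eta\ge0$ with compact support,
\be\label{cac}
\int_{\{v>\ell\}}\eta^2|\nabla v|^2\le C\int_{\{v>\ell\}}\big(\eta^2+|\nabla\eta|^2+v|X(\eta^2)|\big).
\ee
We may assume that $U=\{v>\ell\}$ is not empty. Then $U=\{\Theta<k_0\}$ for some $k_0\in(0,1]$. For $j\ge0$ set
$$
k_j=2^{-j}k_0,\qquad P_j=P(k_j),\qquad\zeta_j=\min\{(k_j-\Theta)^+,k_{j+1}\}.
$$
Thus $\zeta_j$ is the length of $[\Theta,1]\cap[k_{j+1},k_j]$. It vanishes outside $U$, and only finitely many $\zeta_j$ are nonzero on the support of $\eta$. We have $\nabla\zeta_j=-\nabla\Theta$ on $E_j=\{k_{j+1}<\Theta<k_j\}$, and $\nabla\zeta_j=0$ almost everywhere else. Take $k=k_j$ and $\xi=\eta^2\zeta_j$ in (\ref{weak}) and divide by $P_j^2$. This gives
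\begin{align}
\int_{E_j}\eta^2\frac{|\nabla\Theta|^2}{P_j^2}\le{}&n\int_{E_j}\eta^2\frac{|\nabla\Theta|}{P_j}+2\int\eta|\nabla\eta||\nabla\Theta|\frac{\zeta_j}{P_j^2}\nonumber\\
&+n\int|X(\eta^2)|\frac{\zeta_j}{P_j}+C\int\eta^2\Theta\frac{\zeta_j}{k_j^2}.\label{level}
\end{align}
Now $|\nabla\Theta|=P(\Theta)|\nabla v|$, and $P_j/2\le P(\Theta)\le P_j$ on $E_j$. Since $P$ is nondecreasing,
$$
\sum_j\frac{\zeta_j}{P_j}\le v,\qquad\sum_j\frac{\zeta_j}{k_j^2}\le\int_\Theta^1\frac{dk}{k^2}\le\frac1\Theta.
$$
Since also $P(k)\ge k$,
$$
\sum_j\frac{\zeta_j}{P_j^2}\le\int_\Theta^1\frac{dk}{P(k)^2}\le\int_0^\infty\frac{dk}{\max\{P(\Theta),k\}^2}=\frac2{P(\Theta)}.
$$
We sum (\ref{level}) over $j$, noting that $\nabla v=0$ almost everywhere on each set $\{\Theta=k_j\}$. The result is
$$
\frac14\int_U\eta^2|\nabla v|^2\le\int_U\Big(\big(n\eta+4|\nabla\eta|\big)\eta|\nabla v|+nv|X(\eta^2)|+C\eta^2\Big),
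$$
and (\ref{cac}) follows from Young's inequality.

The function $f=\sqrt{1+v}$ has $|\nabla f|\le|\nabla v|$, and $|X(\eta^2)|\le\eta^2+|\nabla\eta|^2$. By (\ref{cac}), it satisfies (\ref{dg}) with $t_*=1$. Lemma \ref{mean} and (\ref{area}) yield
\be\label{mv}
v(p)\le C+C\frac JV,\qquad\mbox{where }\ J=\int v\chi^2.
\ee

\noindent\emph{Step 3. The estimate of $J$.} We move $\chi$ along the flow until its support leaves the graph. Let $\chi_t=\chi\circ\Psi_{-t}$, which is supported in $\B_{1/2}(\Psi_t(p))$, and set
$$
\psi=\int_0^T\chi_t^2\,dt,\qquad\eta=\sqrt\psi.
$$
By the Cauchy-Schwarz inequality, $|\bn\eta|^2\le\int_0^T|\bn\chi_t|^2dt$ where $\eta>0$. So $\eta$ is Lipschitz with compact support. Applying (\ref{area}) for each $t$, we obtain
\be\label{tube}
\int\big(\psi+|\bn\psi|+|\nabla\eta|^2\big)\le CTV.
\ee
Since $s(\Psi_T(p))=b$, we have $s>0$ on $\B_1(\Psi_T(p))$, whereas $s\le0$ on $\Sigma$. Hence $\chi_T=0$ on $\Sigma$. As $Y(\psi)=\chi^2-\chi_T^2$, it follows that
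\be\label{Xpsi}
X(\psi)=\chi^2-\Theta\,\nu(\psi)\qquad\mbox{on }\Sigma.
\ee
Take $\ell=0$ in (\ref{cac}), and use (\ref{tube}), (\ref{Xpsi}) and $v\Theta\le1$. This gives
$$
\int\psi|\nabla v|^2\le C(TV+J).
$$
On the other hand, multiplying (\ref{Xpsi}) by $v$ and integrating by parts with (\ref{X}), we find
$$
J=-\int\psi X(v)+\int v\Theta\big(\nu(\psi)-nH\psi\big)\le C\sqrt{TV(TV+J)}+CTV.
$$
Therefore $J\le CTV$, and (\ref{mv}) gives (\ref{goal}).\qed

\noindent\emph{Proof of Theorem \ref{mod}(ii):} For $\tau\in[0,1]$ and $|t|\le r$ set
\be\label{ex}
g(t)=\sqrt{1-\tau^2}-\frac12\int_0^{|t|}\omega,\qquad h_\tau(t)=\int_0^t\frac{g}{\sqrt{1-g^2}}.
\ee
Since $r\omega(r)=1$, we have $1+g\ge1/2$. By concavity, $1-g\ge\tau^2/2+|t|\omega(|t|)/4$. Hence
\be\label{exb}
|h_\tau'(t)|\le3\big(\tau^2+|t|\omega(|t|)\big)^{-1/2}.
\ee
Take $\tau=\sqrt{\delta\omega(\delta)}$ and $u(x)=h_\tau(x_1)-\max|h_\tau|$ on $B_r(0)\subset\R^n$. Then $u\le0$ is of class $C^2$ and $w(0)=1/\tau$. Its mean curvature is given by
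$$
nH=g'(x_1)=-\tfrac12\,\mathrm{sgn}(x_1)\,\omega(|x_1|),
$$
and $H$ has modulus $\omega$ because $\omega$ is nondecreasing and subadditive. Finally, $\delta/\tau=\sqrt{\delta/\omega(\delta)}\le\sqrt{r/\omega(r)}=r$. Integrating (\ref{exb}) separately over $|t|\le\delta$ and $\delta\le|t|\le r$ gives the stated bound for $|u(0)|$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Let $R=(2/r+\kappa+\sqrt K)^{-1}$. Since $R\le r/2$, any two points of $B_R(o)$ are joined by a minimizing geodesic inside $B_r(o)$. So $H$ has modulus $\omega(t)=t/R^2$ on $B_R(o)$, and Theorem \ref{mod}(i) applies to this ball. The left side of (\ref{est}) equals $R\log(a'w(o))$, where $a'=\sup_{B_R(o)}|Y|$. Hence
$$
\log(a'w(o))\le Ca\big(b+|u(o)|/R\big).
$$
Since $a'b\ge1$, we have $\log(a/a')\le ab$, and the result follows.\qed

\begin{remark}
\emph{The sign of $u$ and the number $b$ enter the estimate only in Step 3. That step shows that the right side of (\ref{est}) may be replaced by $Ca|T|$ whenever $\B_r(\Psi_T(p))$ misses the graph. This form does not depend on the choice of $s$. Some dependence on $b$ in Theorem \ref{main} is unavoidable, since any smooth graph can be taken as $\{s=0\}$. We do not claim that the factor $e^{Cab}$ is optimal.}
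\end{remark}

\section{The applications}

It remains to deduce Theorems \ref{min} and \ref{dir}.
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{min}:} (i) After restricting to the ball of radius $(1/r+\kappa)^{-1}$ and rescaling, we may assume $r=1$ and $\Ric_M\ge-n$. We must show that $|Du(o)|\le e^{Cu(o)}-1$. If $u(o)\ge1$, this follows from Theorem \ref{main}.

Suppose $u(o)\le1$. Theorem \ref{main} gives $|Du(x)|\le C$ at every $x\in B_{1/2}(o)$ with $u(x)\le2$. Integrating along geodesics from $o$, we find $\rho=\rho(n)>0$ such that $|Du|\le C$ on $B_\rho(o)$. There $u$ is a positive solution of the uniformly elliptic equation $\dv_M(w^{-1}Du)=0$. For such equations the Harnack inequality holds with a constant depending only on $n$, the ellipticity and the scaled lower Ricci bound \cite{SC}. Thus $u\le Cu(o)$ on $B_{\rho/4}(o)$. After a further rescaling by a dimensional factor, we may assume that $u\le Cu(o)$ and $w\le C$ on $B_1(o)$.

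Write $\Theta=\cos\vartheta$ with $0\le\vartheta<\pi/2$. Since $Y$ is parallel, $|\nabla\Theta|\le|A|\sin\vartheta$ and $\Ric_N(\nu,\nu)\ge-n\sin^2\vartheta$. Where $\vartheta>0$, equation (\ref{jac}) therefore gives
$$
\Delta\vartheta=\cot\vartheta\,\big(|A|^2-|\nabla\vartheta|^2+\Ric_N(\nu,\nu)\big)\ge-n\vartheta.
$$
Testing with $\eta^2(\vartheta-t)^+$ shows that $\vartheta$ satisfies (\ref{dg}) with $t_*=0$. The height $s$ is harmonic on $\Sigma$ and $|\nabla s|=\sin\vartheta$. With $\chi$ as before, Lemma \ref{mean}, Caccioppoli's inequality and (\ref{area}) give
$$
\vartheta(p)^2\le\frac CV\int_\Sigma\chi^2|\nabla s|^2\le\frac CV\int_\Sigma s^2|\nabla\chi|^2\le Cu(o)^2.
$$
Hence $|Du(o)|=w(o)\sin\vartheta(p)\le Cu(o)\le e^{Cu(o)}-1$.

(ii) Fix $x\in M^n$ and let $m(r)=\sup_{B_r(o)}\max\{-u,0\}$. Apply (i), with $\kappa=0$, to $u+m(r)+1$ on the ball of radius $r-d(x,o)$ about $x$. Letting $r\to\infty$ along a sequence with $m(r)/r\to\beta$, we obtain $|Du(x)|\le e^{C\beta}-1$. Theorem 8 of \cite{CGMR} states that if a complete manifold with $\Ric\ge0$ carries a nonconstant entire minimal graph with bounded gradient, then each of its tangent cones at infinity splits off a line. This gives the last assertion.\qed

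\noindent\emph{Proof of Theorem \ref{dir}:} We follow the approximation scheme of \cite{DLR}. It rests on Theorem 1 of \cite{DL1}, which we use only for smooth mean curvature: under our hypotheses on $\Omega$ and $\Ric_N$, if $H$ is smooth on $\bar\Omega$ with $|H|\le H_0$ and $\varphi\in C^{2,\alpha}(\Gamma)$, then the Dirichlet problem has a solution in $C^{2,\alpha}(\bar\Omega)$.

Extend $H$ by zero, mollify it in finitely many charts and patch with a partition of unity. This gives smooth functions $H_i$ with $|H_i|\le H_0$ that converge to $H$ locally uniformly in $\Omega$. On each compact subset of $\Omega$ and for large $i$, they are bounded in $C^\alpha$ and have a fixed multiple of $\omega$ as modulus. Choose $\varphi_i\in C^{2,\alpha}(\Gamma)$ converging uniformly to $\varphi$. Let $u_i$ and $v_i^\pm$ be the solutions with boundary values $\varphi_i$ and mean curvatures $H_i$ and $\mp H_0$, respectively. The comparison principle gives, for all $i$ and $j$,
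\be\label{comp}
v_j^--\sup_\Gamma|\varphi_i-\varphi_j|\le u_i\le v_j^++\sup_\Gamma|\varphi_i-\varphi_j|.
\ee
In particular, the $u_i$ are uniformly bounded.

Apply Theorem \ref{mod}(i) to $u_i-\sup u_i$ on small balls. By (\ref{osg}), the gradients $Du_i$ are locally uniformly bounded in $\Omega$. The interior H\"older estimate for the gradient and the Schauder estimates (Chapters 13 and 6 of \cite{GT}) then give local $C^{2,\alpha}$ bounds. So a subsequence converges to a solution $u\in C^{2,\alpha}(\Omega)$ of (\ref{pde}). Letting first $i\to\infty$ in (\ref{comp}) and then taking $j$ large shows that $u$ extends continuously to $\bar\Omega$ with boundary values $\varphi$. Uniqueness is a consequence of the comparison principle.

Now suppose that (\ref{osg}) fails. Choose $r$ with $r\omega(r)=1$ and take $\tau=0$ in (\ref{ex}). By (\ref{exb}), the function $h(x)=h_0(x_1)$ is continuous and lies in $W^{1,1}$, while $|Dh|\to\infty$ as $x_1\to0$. Almost everywhere, $Dh/\sqrt{1+|Dh|^2}$ equals the $C^1$ field $g(x_1)e_1$. Its divergence is $nH$, where $H=g'(x_1)/n$ has modulus $\omega$. On a small ball $\Omega=B_\rho(0)$ we have $|H|\le H_0=(n-1)/(n\rho)$.

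Assume that $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ solves (\ref{pde}) with $u=h$ on $\Gamma$. For $\varepsilon>0$ the function $(h-u-\varepsilon)^+$ has compact support in $\Omega$. Testing both equations with it gives
$$
\int_{\{h-u>\varepsilon\}}\Big\<\frac{Dh}{\sqrt{1+|Dh|^2}}-\frac{Du}{\sqrt{1+|Du|^2}},\,Dh-Du\Big\>=0.
$$
The integrand is positive wherever $Dh\ne Du$. Hence $(h-u-\varepsilon)^+$ has zero gradient and vanishes identically, so $h\le u$. In the same way $u\le h$. Thus $u=h$, which is impossible because $h\notin C^1(\Omega)$.\qed

\end{document}
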